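\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddim}{\mathrm{ddim}}

\title{Constant-Round Massively Parallel Metric MSTs\\ without Forest Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oh and Shin recently proved that a $(1+\eps)$-approximate minimum spanning
tree of an $n$-point metric can be computed in $O(\log(1/\eps))$ rounds of
Massively Parallel Computation, with $n^\sigma$ local space for any fixed
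$\sigma\in(0,1)$ and $\widetilde O(n^2)$ total space. The heart of their
proof is a procedure that cuts a forest so that every point can find the
root of its tree.

We give a short, self-contained proof of the same theorem that needs no such
procedure. Roots are chosen by independent coin flips. A point that fails to
find its root stays attached to the forest and is ignored from then on.
Shortcutting an Euler tour shows that this costs little.

For a constant approximation factor, no point has to find its root. This
gives short proofs of their theorems for Euclidean and doubling spaces as
well, with a better dependence on $\sigma$.
\end{abstract}

\section{Introduction}

This paper concerns the \emph{minimum spanning tree} (MST) of a finite metric
space, that is, the shortest tree that connects its points. We work in the
\emph{Massively Parallel Computation} (MPC) model~\cite{KSV10}. The input is
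spread over machines with $s$ words of memory each. In one round, a machine
computes freely on its own data and then exchanges $O(s)$ words with the
others. An algorithm is \emph{fully scalable} if $s$ can be any fixed positive
power of the input size. The aim is to use few rounds and little total space.

\paragraph{Previous work.}
Andoni, Nikolov, Onak, and Yaroslavtsev~\cite{ANOY14} obtained a
$(1+\eps)$-approximation in a constant number of rounds in low dimension.
In high-dimensional Euclidean space, Jayaram, Mirrokni, Narayanan, and
Zhong~\cite{JMNZ24} obtained a constant factor in
$O(\log\log n\cdot\log\log\log n)$ rounds. For general metrics, Azarmehr et
al.~\cite{ABJ25} obtained a $(1+\eps)$-approximation in
$O(\log(1/\eps)+\log\log n)$ rounds. They also showed that
$\Omega(\log(1/\eps))$ rounds are needed under the 1-vs-2-cycles conjecture.

Oh and Shin~\cite{OS26} removed the dependence on $n$ from both round bounds.
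Theirs is the only earlier proof of these results that we know of. They find
a subforest of the MST by truncated runs of Prim's algorithm, and then cut it
into pieces whose roots can be found locally. The cutting has two stages. The
first orients the forest and is analyzed by a packing argument. The second
smooths a radius function, subdivides the edges into fragments, and compares
exponential random keys along overlapping paths. Both stages must carry vertex
weights, because contraction destroys the triangle inequality. This leads to
the following question.

\begin{quote}
\emph{Does every point really have to learn which tree it belongs to?}
\end{quote}

\paragraph{Our contributions.}
It does not. This observation yields a short proof of the main theorem
of~\cite{OS26}, with all of its parameters.\footnote{We write
$\log(2/(\sigma\eps))$ only to keep the logarithm away from zero. The proof
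in~\cite{OS26} has $1+\log(1/(\sigma\eps))$ in its place.}

\begin{theorem}[{\cite[Theorem~1.1]{OS26}}]\label{thm:general}
Let $\sigma,\eps\in(0,1)$ be fixed. From the distance matrix of an $n$-point
metric, a randomized MPC algorithm computes a $(1+\eps)$-approximate MST with
probability $1-n^{-\Omega(1)}$. It takes $O(\log(2/(\sigma\eps))/\sigma^2)$
rounds, $n^\sigma$ local space, and $\widetilde O(n^2)$ total space.
\end{theorem}

The proof is in Sections~\ref{sec:blocks} and~\ref{sec:general}. It assumes
only textbook facts about MSTs and the standard MPC primitives. A stripped-down
version of the algorithm gives the other two MST theorems of~\cite{OS26} in a
slightly stronger form; see Table~\ref{tab:results}.

\begin{theorem}\label{thm:euclid}
Let $\sigma\in(0,1)$ be fixed. An $O(1/\sigma^2)$-approximate MST of $n$
points in $\mathbb R^d$ can be computed with probability $1-n^{-\Omega(1)}$
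in $O(1/\sigma)$ rounds, with $(nd)^\sigma$ local space and
$O(nd+n^{1+\sigma})$ total space.
\end{theorem}

\begin{theorem}\label{thm:doubling}
Let $\sigma\in(0,1)$ be fixed, and let $c>0$ be a small enough absolute
constant. Consider $n$ points of doubling dimension $\ddim\le c\sigma\log n$,
given by $O(1)$-word descriptions from which distances can be computed. An
$O(1/\sigma)$-approximate MST can be computed with probability
$1-n^{-\Omega(1)}$ in $O(\ddim/\sigma^3)$ rounds, with $n^\sigma$ local space
and $\widetilde O(n^{1+\sigma})\cdot2^{O(\ddim)}$ total space.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccl}
\hline
Metric & Approximation & Rounds & Source\\
\hline
General & $1+\eps$ & $O(\log(2/(\sigma\eps))/\sigma^2)$
  & \cite{OS26}; new proof here\\
\hline
Euclidean & $O(1/\sigma^4)$ & $O(1/\sigma^2)$ & \cite{OS26}\\
 & $O(1/\sigma^2)$ & $O(1/\sigma)$ & Theorem~\ref{thm:euclid}\\
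\hline
Doubling & $O(1/\sigma)$ & $O(\ddim/\sigma^4)$ & \cite{OS26}\\
 & $O(1/\sigma)$ & $O(\ddim/\sigma^3)$ & Theorem~\ref{thm:doubling}\\
\hline
\end{tabular}
\caption{The bounds of~\cite{OS26} and of this paper. The space bounds agree.}
\label{tab:results}
\end{table}

\paragraph{Conceptual contribution and main insights.}
Three changes make the proof short.
\begin{itemize}
\item We allow a small fraction of the points to lose track of their root.
Independent coins then suffice for choosing roots, and the smoothing,
fragments, and keys disappear.
\item We first merge the maximal single-linkage clusters that fit in a
neighborhood. The pointers of an ordinary Bor\r{u}vka step then orient the
forest, so no orientation stage is needed.
\item We draw all samples at the start and measure neighborhoods in the input
metric. No vertex weights or relaxed triangle inequality are needed.
\end{itemize}

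The rest is borrowed. The overall plan is that of Oh and Shin: run
$O(1/\sigma)$ phases, find MST edges inside small neighborhoods, create roots
at a rate of about length over radius, shrink the sum of the roots' radii by
leader compression, and attach what remains to a sample. Bor\r{u}vka steps with
leader compression were used for this problem in~\cite{ABJ25}. Performing the
merges that can be verified inside a small subgraph is a known technique in
parallel clustering and MST computation~\cite{DLLM23,SS23}. Our nested samples
and their neighborhoods are those of Thorup and Zwick~\cite{TZ05}, and the
shortcutting argument is that of the double-tree heuristic for the traveling
salesman problem.

\section{Preliminaries}

Let $(X,\dist)$ be the input metric, where $n=|X|$ is large in terms of
$\sigma$. We write $w(\cdot)$ for total edge weight and $\opt$ for the weight
of an MST of $X$. Ties between edges are broken by a fixed order, so every
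connected graph has a unique MST. The \emph{exit edge} of a vertex set is the
lightest edge that leaves it. By the cut property, exit edges belong to the
MST. ``With high probability'' means with probability $1-n^{-\Omega(1)}$.

\paragraph{MPC primitives.}
Given polynomially many records, we can sort them, compute a sum, minimum, or
maximum for each key, and deliver to each machine the records it requests by
key, provided they fit in its memory. Each operation takes $O(1/\sigma)$ rounds
and total space linear in its input and output~\cite{GSZ11}.

\paragraph{Nested samples.}
Set $k=\lceil n^{\sigma/3}\rceil$ and $L=\lceil8/\sigma\rceil$, so that
$O(k^2)$ words fit on one machine. Fix a point $x_0$ and let $X_0=X$. Form
$X_{i+1}$ from $X_i$ by keeping $x_0$ and keeping each other point
independently with probability $n^{-\sigma/4}$. Then $X_L=\{x_0\}$ except with
probability $n\cdot n^{-2}$. Moreover, conditioned on $X_i$, any fixed set
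$U\subseteq X_i$ of at least $k$ points satisfies
\begin{equation}\label{eq:hit}
\Pr[U\cap X_{i+1}=\emptyset]\le(1-n^{-\sigma/4})^k\le\exp(-n^{\sigma/12}).
\end{equation}

\section{Technical overview}

Phase $i$ turns a forest rooted at $X_i$ into a forest rooted at $S=X_{i+1}$.
A root $x$ can always be joined directly to $S$ at cost $r(x)=\dist(x,S)$, and
the roots closer to $x$ than that fit on one machine. We want to use mostly MST
edges and to pay $r(x)$ only rarely.

\paragraph{Blocks.}
We first perform those merges of Kruskal's algorithm that take place inside one
such neighborhood, and call the results blocks. Each block points to the block
at the other end of its exit edge. The only cycles are pairs of blocks that
point to each other. Such a pair does not fit in a neighborhood, or it would
have been merged. Its own weight therefore pays for a direct edge to $S$. This
is all that a constant approximation requires.

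\paragraph{Finding roots, with failures.}
To reach $1+\eps$ we need $t=O(\log(L/\eps))$ further Bor\r{u}vka steps, and
for these the points must know their roots. We make a block of length $\ell$ a
root with probability about $t\ell/r$. A block can follow its pointers locally
for a distance of about $r$, so it sees a root except with probability
$e^{-t/2}$. If it sees none, it is still connected to a root through its
pointer, and we never use its points again. We lose only the ability to route
the rest of the tree through those points. Bypassing them costs at most twice
the weight of their incident tree edges.

\section{Key ingredient: Blocks}\label{sec:blocks}

This section uses no metric. Let $G=(V,E)$ be a connected simple weighted graph
with $|V|\le n$, and let $T$ be its MST. Suppose that each vertex $x$ has a
neighborhood $N(x)$ with $x\in N(x)\subsetneq V$ and $|N(x)|\le k$.

A \emph{cluster} is a vertex set that is a component at some moment of
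Kruskal's algorithm on $G$. Singletons are clusters, any two clusters are
nested or disjoint, and $T$ induces a tree on every cluster. A cluster is
\emph{small} if it is contained in some $N(x)$, and a \emph{block} is a maximal
small cluster. The blocks therefore partition $V$ into at least two parts. For
a block $C$, let $e_C\in T$ be its exit edge, and let $p(C)$ be the block at
the other end of $e_C$.

\begin{lemma}\label{lem:cycles}
Every cycle of $p$ consists of two blocks $C,C'$, and $C\cup C'$ is a cluster
that is not small.
\end{lemma}
\begin{proof}
The edge $e_C$ leaves $p(C)$, so $e_{p(C)}$ is no heavier than $e_C$. Hence all
blocks on a cycle have the same exit edge $e$, and the cycle consists of the
two blocks $C,C'$ that $e$ joins. A cluster remains a component until Kruskal's
algorithm reaches its exit edge. Thus $e$ merges $C$ with $C'$, and $C\cup C'$
is a cluster. It is not small, by the maximality of $C$.
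\end{proof}

\begin{lemma}\label{lem:compute}
The blocks, the edges of $T$ inside them, and their exit edges can be computed
in $O(1/\sigma)$ rounds with $O(|E|+k^2|V|)$ total space.
\end{lemma}
\begin{proof}
Each vertex lists its $k$ lightest edges, or all its edges if it has fewer. For
each $x$, one machine fetches the lists of all vertices of $N(x)$.

A set $C\subseteq N(x)$ is a cluster exactly when it is connected by edges
lighter than its exit edge. A vertex of $C$ has fewer than $k$ edges inside
$C$. So the fetched lists contain the exit edge of $C$ and all lighter edges
inside $C$. The machine can therefore find all clusters contained in $N(x)$,
together with their edges of $T$.

The machine outputs these edges, and offers each $y\in N(x)$ the largest of
these clusters that contains $y$, named by its size and least vertex. The
largest offer that $y$ receives is its block. Sorting removes duplicate edges,
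and one minimum per block over $E$ gives the exit edges.
\end{proof}

\section{\texorpdfstring{$(1+\eps)$}{(1+eps)}-approximate MST in general
metrics}\label{sec:general}

\subsection{Overall algorithm}

The algorithm grows a forest in which only some of the points know their root.

\begin{definition}[Labeled forest]
A \emph{labeled forest} is a forest $F$ on $X$, with a root in each tree,
together with a set $A\subseteq X$ of \emph{active} points that contains the
roots. Each active point stores the root of its tree as its \emph{label}.

Its \emph{contracted graph} $G$ is the complete graph on the roots, in which
the edge between two roots stands for the lightest edge between active points
of their two trees. Its \emph{completion} is the spanning tree
$H=F\cup\mathrm{MST}(G)$ of $X$, and its \emph{cost} is $\Phi=w(H)$.
\end{definition}

Contracting the trees of $F$ shows that
\begin{equation}\label{eq:min}
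\Phi\le w(H')\quad
\begin{array}{l}
\text{for every connected graph $H'\supseteq F$ on $X$}\\
\text{whose edges outside $F$ have both endpoints active.}
\end{array}
\end{equation}
One phase of the algorithm is described by the following lemma.

\begin{lemma}\label{lem:phase}
Consider a labeled forest with root set $Q$ and cost $\Phi$, and a nonempty set
$S\subseteq Q$. For $x\in Q$, let
\[
r(x)=\dist(x,S)\qquad\text{and}\qquad
N(x)=\{x\}\cup\{y\in Q:\dist(x,y)<r(x)\}.
\]
Suppose that $|N(x)|\le k$ for all $x\in Q$. Then, for any integer $t\ge2$, we
can compute a labeled forest with root set $S$ and expected cost at most
$\bigl(1+4t(3/4)^t\bigr)\Phi$ in $O(t/\sigma)$ rounds with $O(n^2)$ total
space.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general} assuming
Lemma~\ref{lem:phase}]
Draw the nested samples. For $(Q,S)=(X_i,X_{i+1})$, we can have $|N(x)|>k$ only
if $S$ misses the $k$ points of $Q$ nearest to $x$. By~\eqref{eq:hit} and a
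union bound, with high probability this happens for no $i<L$ and no $x$, and
also $X_L=\{x_0\}$. Fix samples with these properties.

Let $t\ge2$ be the least integer with $4t(3/4)^t\le\eps/(4L)$, so that
$t=O(\log(2/(\sigma\eps)))$. Start with no edges and all points active. This
labeled forest has cost $\opt$. Apply Lemma~\ref{lem:phase} with
$S=X_1,\dots,X_L$ in turn. The result has one root, so it is a spanning tree
$F$, its cost is $w(F)$, and
\[
\mathbb E[w(F)]\le\Bigl(1+\frac{\eps}{4L}\Bigr)^L\opt
\le\Bigl(1+\frac\eps2\Bigr)\opt .
\]
By Markov's inequality for $w(F)-\opt\ge0$, we have $w(F)\le(1+\eps)\opt$ with
probability at least $1/2$. Run $\lceil\log_2n\rceil$ independent copies in
parallel on the same samples and return the lightest tree. This succeeds with
high probability, in $O(Lt/\sigma)$ rounds and $O(n^2\log n)$ total space.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:phase}: One phase}

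We may assume $S\ne Q$. Let $A$, $G$, and $H$ be the active set, contracted
graph, and completion at the start of the phase, and let $T=\mathrm{MST}(G)$.
Form the blocks of $G$ for the neighborhoods $N(x)$. A point $s\in S$ has
$N(s)=\{s\}$ and lies in no other neighborhood, so $\{s\}$ is a block.

We also regard a block $C$ as the set of all points in the trees of its roots.
Choose one of these roots as its \emph{center} $z_C$, and put
\[
r_C=r(z_C),\qquad \ell_C=\diam(C\cap A)+w(e_C),\qquad
q_C=\min\{1,\;t\ell_C/r_C\},
\]
where $q_C=1$ if $r_C=0$. The \emph{window} of $C$ is the sequence
$C,p(C),p^2(C),\dots$ up to and including the first block whose center is
outside $N(z_C)$. If there is no such block, the window is the whole sequence.
The phase has four steps.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Add to $F$ the edges of $T$ inside blocks. Each block is now one tree.
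\item Make each block $C$ a \emph{leader} independently with probability $q_C$.
Add to $F$ the exit edge of every non-leader. The centers of the leaders are
the new roots. If the window of $C$ contains a leader, label the active points
of $C$ with the center of the first one. Otherwise $C$ \emph{fails}, and all
its points become inactive.
\item Repeat the following $t$ times. Every root outside $S$ flips a fair coin,
and the roots in $S$ count as heads. If a root has tails and its lightest edge
in the current contracted graph leads to a root with heads, then it adds that
edge to $F$, and its tree takes the other root.
\item Every remaining root $z\notin S$ adds to $F$ an edge to a nearest point
of $S$, and its tree takes that point as its root.
\end{enumerate}

We use two bounds on the lengths $\ell_C$. First, $H$ induces a tree on each
block, whose weight bounds the diameter of the block. Also, an edge of $H$ is
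the exit edge of at most two blocks. Hence
\begin{equation}\label{eq:sum}
\textstyle\sum_C\ell_C\le2\Phi .
\end{equation}
Second, exit edges have active endpoints, so the triangle inequality gives
\begin{equation}\label{eq:path}
\dist(u,v)\le\ell_C+\ell_{p(C)}+\dots+\ell_{p^j(C)}
\qquad\text{for all $u\in C\cap A$ and $v\in p^j(C)\cap A$.}
\end{equation}

\subsubsection{Finding roots}

\begin{lemma}\label{lem:fail}
Every cycle of $p$ contains a leader, and each block fails with probability at
most $e^{-t/2}$.
\end{lemma}
\begin{proof}
Let $C,C'$ form a cycle, with $\ell_C\ge\ell_{C'}$. By Lemma~\ref{lem:cycles},
some point $y\in Q$ in $C\cup C'$ lies outside $N(z_C)$. By~\eqref{eq:path}, we
have $r_C\le\dist(z_C,y)\le2\ell_C$, and so $q_C=1$.

Now let $C$ be any block. If its window is infinite, then it contains a cycle
and hence a leader. Otherwise its blocks are distinct, since a repetition would
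trap the sequence inside $N(z_C)$. Let $\lambda$ be the sum of $\ell_B$ over
the blocks $B$ of the window. The last center is outside $N(z_C)$,
so~\eqref{eq:path} gives $r_C\le\lambda$. By~\eqref{eq:path} again, each $B$ in
the window has
\[
r_B\le r_C+\dist(z_C,z_B)\le2\lambda .
\]
Thus either some $q_B$ equals $1$, or
$\sum_Bq_B\ge\sum_Bt\ell_B/(2\lambda)=t/2$. In both cases
$\prod_B(1-q_B)\le e^{-t/2}$.
\end{proof}

By the first statement, following $p$ from any block leads to a leader. So
Step~2 creates no cycle, each new tree contains exactly one leader, and every
assigned label is correct. Leaders do not fail, so the new roots are active,
and they include $S$. Thus Step~2 produces a labeled forest $F'$, and
$F'\subseteq H$.

\begin{lemma}\label{lem:bypass}
The expected cost of $F'$ is at most $(1+4e^{-t/2})\Phi$.
\end{lemma}
\begin{proof}
Let $D\subseteq X$ be the union of the failed blocks, and let $H_D$ be the set
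of edges of $H$ with an endpoint in $D$. The tree $H$ and the blocks were fixed
before the leaders were drawn, so Lemma~\ref{lem:fail} gives
$\mathbb E[w(H_D)]\le2e^{-t/2}\Phi$.

Take a closed walk that starts in $S$ and traverses each edge of $H$ twice. For
each maximal run of points of $D$ on this walk, join the point just before the
run to the point just after it, if they differ. Let $J$ be the set of these
shortcuts. By the triangle inequality, $w(J)\le2w(H_D)$. Consider
\[
H'=F'\cup(H\setminus H_D)\cup J .
\]
This graph is connected: the shortened walk connects $X\setminus D$, and $F'$
joins every point of $D$ to a root, which is outside $D$. Every edge of $H$
that leaves $D$ joins two blocks, and so belongs to $T$. Hence each endpoint of
an edge of $H'\setminus F'$ is an endpoint of an edge of $T$ and lies outside
$D$. Such a point is still active. By~\eqref{eq:min}, the cost of $F'$ is at
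most $w(H')\le w(H)+w(J)\le\Phi+2w(H_D)$.
\end{proof}

\subsubsection{Forest merging}

In Steps~3 and~4, a tree only ever joins a tree that keeps its root at that
moment. So these steps maintain a labeled forest, and they end with root set
$S$. The next argument is that of~\cite[Section~5.2.2]{OS26}.

\begin{lemma}\label{lem:merge}
Steps~3 and~4 increase the expected cost by at most $2t(3/4)^t\Phi$.
\end{lemma}
\begin{proof}
By the cut property, Step~3 adds only edges of the current completion.
By~\eqref{eq:min}, it does not increase the cost. Also by~\eqref{eq:min},
Step~4 increases the cost by at most the weight it adds, which is the sum of
$r(z)$ over the remaining roots $z$.

After Step~2, this sum has expectation
$\sum_Cq_Cr_C\le t\sum_C\ell_C\le2t\Phi$, by~\eqref{eq:sum}. Roots in $S$
contribute nothing to it. Each iteration of Step~3 removes every other root
with probability at least $1/4$, and creates no roots. After $t$ iterations,
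the expectation is at most $(3/4)^t\cdot2t\Phi$.
\end{proof}

Since $e^{-1/2}<3/4$ and $t\ge2$, we have $4e^{-t/2}\le2t(3/4)^t$. So
Lemmas~\ref{lem:bypass} and~\ref{lem:merge} give the cost bound of
Lemma~\ref{lem:phase}.

\subsubsection{MPC implementation}

Sorting the distance matrix gives $r(x)$, $N(x)$, and a nearest point of $S$
for every $x\in Q$. To build a contracted graph, tag each pair of active points
with its two labels and take a minimum for each pair of labels.
Lemma~\ref{lem:compute} gives the blocks, and one maximum per block gives
$\diam(C\cap A)$.

To scan the window of $C$, one machine fetches $O(1)$ words for each block $B$
with $z_B\in N(z_C)$: the center of $p(B)$, and whether $B$ and $p(B)$ are
leaders. An iteration of Step~3 needs one contracted graph and one relabeling,
and Step~4 needs one relabeling. In all we use $O(t)$ primitives on
$O(n^2+nk^2)=O(n^2)$ records. This proves Lemma~\ref{lem:phase}, and with it
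Theorem~\ref{thm:general}.\qed

\section{Constant approximate MST in Euclidean and doubling spaces}

Here we cannot afford the distance matrix, and we use covers in its place.

\subsection{Overall algorithm}

\begin{definition}[Cover]
For $\gamma\ge1$, a \emph{$\gamma$-cover at scale $\tau$} is a family of
subsets of $X$, called \emph{buckets}, of diameter at most $\gamma\tau$, such
that any two points (possibly equal) within distance $\tau$ share a bucket.
Its \emph{size} is the sum of the sizes of its buckets.
\end{definition}

Let $\Delta=\max_x\dist(x_0,x)$. Then $\Delta\le\opt$ and $\diam(X)\le2\Delta$.
We use the scales $\tau_j=2^j\Delta/n$ for $0\le j\le\lceil\log_2(2n)\rceil$.

\begin{lemma}\label{lem:cover}
Suppose that each point occupies $O(\log n)$ words, and that we are given
$\gamma$-covers at all scales $\tau_j$, of total size $M$. Then an
$O(\gamma/\sigma)$-approximate MST can be computed with high probability in
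$O(1/\sigma)$ rounds with $\widetilde O(kM+k^2n)$ total space.
\end{lemma}
\begin{proof}
Draw the nested samples independently of the covers. For every pair
$(Q,S)=(X_i,X_{i+1})$, in parallel, we build a forest on $Q$ of weight at most
$17\gamma\,\opt$ with exactly one point of $S$ in each tree. When
$X_L=\{x_0\}$, the union of these $L$ forests is the required spanning tree. We
may assume $S\ne Q$.

\emph{Neighborhoods.}
For $x\in Q\setminus S$, let $U_j(x)$ be the set of points of $Q$ that share a
bucket with $x$ at scale $\tau_j$. At the top scale, this is all of $Q$. Take
the least $j$ for which $U_j(x)$ contains a point $s(x)\in S$. If $j\ge1$, set
$N(x)=U_{j-1}(x)$ and $\rho(x)=\tau_{j-1}$. If $j=0$, set $N(x)=\{x\}$ and
$\rho(x)=0$. Then
\begin{equation}\label{eq:rho}
\dist(x,s(x))\le2\gamma\rho(x)+\gamma\Delta/n,\qquad
\dist(x,y)\ge\rho(x)\ \text{ for all }y\in Q\setminus N(x).
\end{equation}
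The sets $N(x)$ miss $S$. So by~\eqref{eq:hit}, applied to all sets $U_j(x)$,
they have at most $k$ points each with high probability. To find $j$ and
$s(x)$, we record for each bucket a point of $S$ in it, if there is one. To
find $N(x)$, we list the at most $k$ points of $Q$ in each bucket of $x$ at
scale $\tau_{j-1}$. This creates at most $kM$ records.

\emph{A sparse graph.}
Let $G$ have vertex set $(Q\setminus S)\cup\{*\}$, where $*$ stands for $S$.
Join each $x\in Q\setminus S$ to every other $y\in N(x)$ with weight
$\dist(x,y)$, and to $*$ with weight $\rho(x)$. Let $T$ be the MST of $G$.

Shortcutting a doubled MST of $X$ shows that the MST of $Q$ weighs at most
$2\,\opt$. In the MST of $Q$, replace each edge that is missing from $G$ by
edges to $*$ from those of its endpoints that are outside $S$. This gives a
connected spanning subgraph of $G$, and by~\eqref{eq:rho} it at most doubles
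the weight. So $w(T)\le4\,\opt$.

\emph{The forest.}
Set $N(*)=\{*\}$ and compute the blocks of $G$ by Lemma~\ref{lem:compute}. One
of them is $\{*\}$. Take the edges of $T$ inside blocks, and the exit edge of
every block other than $\{*\}$, with one exception. In each cycle $C,C'$ of $p$
that avoids $\{*\}$, one block $C$ contributes an edge from some $x\in C$ to
$*$ in place of its exit edge. All pointers now lead to $\{*\}$, so we have a
spanning tree of $G$.

For each such cycle, Lemma~\ref{lem:cycles} gives a point $y\in C\cup C'$
outside $N(x)$. Hence $\rho(x)\le\dist(x,y)\le w(T[C\cup C'])$. The cycles are
disjoint, so our tree weighs at most $2w(T)\le8\,\opt$. Finally, replace each
edge $\{x,*\}$ by $\{x,s(x)\}$. By~\eqref{eq:rho}, the resulting forest weighs
at most $2\gamma\cdot8\,\opt+\gamma\Delta\le17\gamma\,\opt$.
\end{proof}

\subsection{Computing covers}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
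As in~\cite{JMNZ24,OS26}, we first reduce to $d=O(\log n)$. Multiplying the
input by a scaled random sign matrix with $O(\log n)$ columns preserves all
distances within a factor of $2$ with high probability~\cite{Ach03}. To compute
the product, split the input into tiles that fit on a machine and have both
sides at least $\log n$, and sum the partial products. This takes $O(1/\sigma)$
rounds and $O(nd)$ space.

We now use the hash functions of Datar, Immorlica, Indyk, and
Mirrokni~\cite{DIIM04}. Let $\gamma=140/\sigma$. For a scale $\tau$, let
$a=\gamma\tau/2$ and $h(x)=\lfloor(\langle g,x\rangle+u)/a\rfloor$, where $g$
is a standard Gaussian vector and $u$ is uniform in $[0,a)$. Then
\[
\begin{aligned}
\Pr[h(x)\ne h(y)]&\le\mathbb E|\langle g,x-y\rangle|/a\le2/\gamma
 &&\text{if }\|x-y\|\le\tau,\\
\Pr[h(x)=h(y)]&\le\Pr\bigl[|\langle g,x-y\rangle|<a\bigr]\le1/2
 &&\text{if }\|x-y\|>\gamma\tau .
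\end{aligned}
\]
Partition $X$ by the values of $m=\lceil5\log_2n\rceil$ independent functions
of this kind. A pair of the first type shares a part with probability at least
$(1-2/\gamma)^m\ge e^{-4m/\gamma}\ge n^{-\sigma/4}$. A pair of the second type
does so with probability at most $n^{-5}$. So, with high probability, the parts
of $k$ independent partitions form a $\gamma$-cover at every scale. Apply
Lemma~\ref{lem:cover} with $M=O(kn\log n)$, and note that
$\widetilde O(k^2n)\le O(n^{1+\sigma})$.
\end{proof}

For doubling metrics, we use the same external tool as~\cite{OS26}. It is the
consistent hashing of Bhore, Filtser, Oh, Shin, and Singh, which we state for
gap $16$ and diameter bound $16\tau$.

\begin{lemma}[\cite{BFOSS26}]\label{lem:hash}
Suppose that $X$ has polynomial aspect ratio and that $\ddim/(\sigma\log n)$ is
at most a small enough constant. For any $\tau>0$, one can compute with high
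probability a partition of $X$ and a list of pairs $(x,B)$, where $x$ is a
point and $B$ is a part, with the following property. A pair $(x,B)$ is listed
if some point of $B$ is within distance $\tau$ of $x$, and only if all points
of $B$ are within distance $32\tau$ of $x$. This takes $O(\ddim/\sigma^3)$
rounds, $n^\sigma$ local space, and $\widetilde O(n)\cdot2^{O(\ddim)}$ total
space.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Number the points $x_0,\dots,x_{n-1}$ and add $|i-j|\Delta/n^2$ to the distance
between $x_i$ and $x_j$. The new metric has aspect ratio at most $3n^2$. It is
a subset of the product of $X$ and a line, so its doubling dimension is
$O(\ddim)$. No distance decreases, and the MST weight grows by at most
$\Delta\le\opt$. It therefore suffices to treat the new metric.

Apply Lemma~\ref{lem:hash} at all scales in parallel. For each part $B$, make a
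bucket of the points $x$ for which $(x,B)$ is listed. These buckets form
$64$-covers of total size $\widetilde O(n)\cdot2^{O(\ddim)}$, and
Lemma~\ref{lem:cover} finishes the proof.
\end{proof}

\section{Conclusion}

We have reproved the three MST theorems of Oh and Shin without cutting a forest
into locally identifiable pieces. Their cutting procedure does give something
that our proof does not. Each of its root paths fits on one machine, which they
use in a further application to compute Euler tours and hence approximate
traveling salesman tours. Our trees may contain long unlabeled paths, and we do
not reprove that application. Two questions remain.
\begin{itemize}
\item \textbf{Tours.} Is there an equally short route to a
$(2+\eps)$-approximate tour?
\item \textbf{Parallel phases.} The levels in Lemma~\ref{lem:cover} run in
parallel, whereas the phases in Theorem~\ref{thm:general} run one after
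another. Can a factor of $1/\sigma$ be saved there too?
\end{itemize}

\section*{AI methodology}
This paper, including its proofs, was written by an AI system.

\end{document}
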